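\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mo}{\mathcal{M}^\circ}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Linf}{\mathbf{L^\infty}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title[Many particle limit and uniqueness for the ARZ model]{Many particle limit and uniqueness for the Aw-Rascle-Zhang model with vacuum and bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}
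\subjclass{Primary: 35L65, 90B20.}
\keywords{Aw-Rascle-Zhang model, follow-the-leader model, vacuum, entropy solutions, uniqueness.}

\begin{document}

\begin{abstract}
We determine the many particle limit of the follow-the-leader approximation of the Aw-Rascle-Zhang (ARZ) model for arbitrary bounded initial data, vacuum and infinite mass included. The whole sequence converges to the unique entropy solution of a relaxed system, in which no vehicle exceeds the free speed of its neighbours. If the initial free speed has a lower semicontinuous representative, for instance if it has bounded variation, the relaxed system is the ARZ system and the convergence is strong, locally uniformly in time. This condition is sharp: when it fails, the ARZ system has no time continuous weak solution for suitable initial densities. The pressure is only assumed to be continuous and strictly increasing.
\end{abstract}

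\maketitle

\section{Introduction}

Second order traffic models couple the conservation of the density $\rho$ of vehicles with the transport of a \emph{Lagrangian marker} $w$, which encodes the driving style:
\begin{equation}\label{eq:ARZ}
\begin{cases}
\rho_t+(\rho\,v)_x=0,\\
(\rho\,w)_t+(\rho\,w\,v)_x=0,
\end{cases}
\qquad v=V(\rho,w),\qquad t>0,\ x\in\R .
\end{equation}
The model of Aw, Rascle \cite{AR} and Zhang \cite{Z} (ARZ) corresponds to $V(\rho,w)=w-p(\rho)$, with an increasing \emph{pressure} $p$. Other speed laws give the generalized ARZ model \cite{FHS} and the two phase model \cite{CMR}. We call $U(w)\doteq V(0,w)$ the \emph{free speed}. At the microscopic level \cite{AKMR}, vehicles of mass $\kappa$ with constant markers $w_i$ obey the \emph{follow-the-leader} (FTL) system
\begin{equation}\label{eq:FTL}
\dot x_i=v_i\doteq V\Big(\frac{\kappa}{x_{i+1}-x_i},w_i\Big).
\end{equation}

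Building on the scalar result of \cite{DR}, Di Francesco, Fagioli and Rosini \cite{DFR} proved that a subsequence of the FTL approximations converges to a weak solution of the ARZ system. Their data have bounded variation and compactly supported density, and $p\in\mathbf{C^2}$ satisfies $2p'+\rho\,p''>0$. They left uniqueness open. Colombo, Guerra and Marcellini \cite{CGM} recently extended this result to Lipschitz speed laws and to $\BV$ data of infinite mass. They also identified the limit as the unique entropy solution when $V$ is $\mathbf{C^2}$ and the states stay away from the vacuum. Marconi and Spinolo \cite{MS} obtained uniqueness with vacuum for $\BV$ densities and markers with two bounded derivatives in the mass variable. See also \cite{GH,ADR} for existence with vacuum, and \cite{BR} for the Lagrangian theory away from it. To our knowledge, in the presence of vacuum the many particle limit for the system was known only for $\BV$ data and along subsequences, and uniqueness was open even for $\BV$ data.

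Here we treat all bounded data and all continuous speed laws that are nonincreasing in $\rho$ and vanish at high density. The main result is Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:non}, it gives the following picture.
\begin{itemize}
\item The whole FTL sequence converges. Its limit is the unique entropy solution of \eqref{eq:ARZ} with the \emph{relaxed} law $v=\min\{V(\rho,w),\omega\}$, where $\omega$ is the essential lower limit of the free speed in the mass variable.
\item If the initial free speed has a lower semicontinuous representative, the relaxation has no effect and the limit solves \eqref{eq:ARZ}. For the ARZ law, with any continuous strictly increasing pressure, the convergence then holds in $\mathbf{C^0}([0,T];\Lloc)$. No regularity of the initial density is needed.
\item If there is no such representative, then multiplying the initial density by a small constant yields a datum for which \eqref{eq:ARZ} has no weak solution continuous in $\Lloc$.
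\end{itemize}
In particular, the scheme of \cite{DFR} converges without extracting subsequences, and its limit is characterized by an entropy condition. We do not obtain a convergence rate.

We use the entropy pairs of Andreianov, Donadello and Rosini \cite{ADR}, which in mass coordinates are adapted entropies in the sense of \cite{BJ,AP}. We complement them with a rule for the velocity in the vacuum, without which uniqueness fails. The uniqueness proof compares particle paths by the doubling method of Crandall and Lions \cite{CL}. Only time is doubled, so the marker is never translated. For compactness we replace the $\BV$ estimates with a monotone functional: the distance of $v-k$, measured in terms of spacings, from the configurations with a bounded number of sign changes. It is a quantitative relative of the lap number principle \cite{Mat}; see \cite{LL} for the use of local extrema in the analysis of monotone schemes. That the slowest drivers cap the macroscopic speed was observed, in a random homogenization setting, by Cardaliaguet and Forcadel \cite{CF}.

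Section~\ref{sec:pre} defines entropy solutions and collects the discrete estimates. Uniqueness is proved in Section~\ref{sec:uni}. In Section~\ref{sec:ato} we describe the admissible atomizations and prove Theorem~\ref{thm:main}. Section~\ref{sec:ex} contains the nonexistence result and the counterexamples.

\section{Preliminaries}\label{sec:pre}

We write $z^\pm\doteq\max\{\pm z,0\}$ and $\R_+\doteq[0,\infty)$.

\subsection{The ARZ model}

Throughout, $K\subset\R^d$ is compact, $R>0$, and
\begin{equation}\label{eq:V}
V\in\mathbf{C^0}(\R_+\times K;\R_+),\qquad V(\cdot,w)\text{ is nonincreasing},\qquad V(\rho,w)=0\text{ for }\rho\ge R .
\end{equation}
The initial datum $(\bar\rho,\bar w)$ is any measurable map $\R\to[0,R]\times K$ with $\bar\rho\not\equiv0$. Set $v_*\doteq\max V$ and, for $k\ge0$,
\[
\rho_k(w)\doteq\min\{\rho\ge0\colon V(\rho,w)\le k\},\qquad \tau_k(w)\doteq1/\rho_k(w)\in[1/R,+\infty].
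\]
Then $V(\rho,w)>k$ if and only if $\rho<\rho_k(w)$, and $V(\rho_k(w),w)=\min\{k,U(w)\}$. The function $\rho_k$ is continuous at $w$ unless $V(\cdot,w)\equiv k$ on some interval. For $\eta>0$ fix $c(\eta)\in(0,\eta]$ such that $|\rho-\rho'|<c(\eta)$ implies $|V(\rho,w)-V(\rho',w)|<\eta$. If $U(w)\ge k+\eta$, then $\rho_k(w)-\rho_{k+\eta}(w)\ge c(\eta)$, and so
\begin{equation}\label{eq:tau}
\tau_k(w)\le\frac1{c(\eta)},\qquad \tau_{k+\eta}(w)\ge\Big(1+\frac{c(\eta)}R\Big)\tau_k(w)\ge\tau_k(w)+\frac{c(\eta)}{R^2}.
\end{equation}
Only for the strong convergence of the densities we shall also assume that
\begin{equation}\label{eq:str}\tag{S}
\rho_0\text{ is continuous},\quad V(\cdot,w)\text{ is strictly decreasing on }[0,\rho_0(w)],\quad \bar\rho\le\rho_0(\bar w).
\end{equation}
In this case $\rho_k(w)$ is jointly continuous in $(k,w)$.

\begin{example}[The ARZ law]
Let $p$ be continuous and strictly increasing on $[0,R]$, with $p(0)=0$. Take $K=[0,p(R)]$ and $V(\rho,w)=(w-p(\rho))^+$ for $\rho\le R$. Then \eqref{eq:V} holds, $U(w)=w$ and $\rho_0=p^{-1}$. Condition \eqref{eq:str} only says that the initial velocity $\bar w-p(\bar\rho)$ is nonnegative.
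\end{example}

Fix a primitive $\bar N$ of $\bar\rho$ and let $M_\pm\doteq\bar N(\pm\infty)$. Vehicles are labelled by
\[
m\in\M\doteq\bar N(\R)\setminus\{M_-\},\qquad \Mo\doteq(M_-,M_+).
\]
If $N$ is nondecreasing and $R$-Lipschitz, with the same range as $\bar N$ and with derivative $\rho$, we set
\[
X(m)\doteq\min\{x\colon N(x)\ge m\},\qquad X^+(m)\doteq\sup\{x\colon N(x)\le m\},\qquad m\in\M .
\]
The map $X$ is strictly increasing and left continuous, it pushes $\mathrm{d}m$ forward to $\rho\dd x$, and $X'=1/\rho(X)$ a.e. Moreover $X^+(m)=X(m+)$ in $\Mo$, and $X^+(M_+)=+\infty$ if $M_+\in\M$.

\begin{lemma}\label{lem:cv}
Let $N^n$ be nondecreasing and $R$-Lipschitz, with derivatives $\rho^n$ and inverses $X^n$, and let $N^n\to N$ locally uniformly. Let $h^n$ be uniformly bounded, with $h^n\to h$ in $\Lloc(\Mo)$. Then $X^n\to X$ at the continuity points of $X$ in $\Mo$, and $\rho^nh^n(N^n)\to\rho\,h(N)$ weakly-$*$. If $\rho^n\to\rho$ in $\Lloc$, then the latter convergence holds in $\Lloc$, and $\rho^n(X^n)\to\rho(X)$ in $\Lloc(\Mo)$.
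\end{lemma}

\begin{proof}
The first claim is elementary. For a bounded interval $A$ we have $\int_A\rho^n|f(N^n)|\dd x=\int_{N^n(A)}|f|\dd m$, and $|N^n(A)\setminus\Mo|\to0$. So we may replace $h^n$ and $h$ by a single continuous function, for which the claims on $\rho^nh^n(N^n)$ are clear. Likewise, the integral of $|\rho^n-f|(X^n)$ over a compact subset of $\Mo$ is at most $R\int_A|\rho^n-f|\dd x$ for some $A$. The last claim follows by approximating $\rho$ with continuous functions $f$.
\end{proof}

Let $\bar X$ be the inverse of $\bar N$, and let $W\doteq\bar w(\bar X)$. We define the \emph{speed limits}
\begin{gather*}
\omega(m)\doteq\essliminf_{\mu\uparrow m}U(W(\mu)),\qquad \omega_+(m)\doteq\essliminf_{\mu\downarrow m}U(W(\mu)),\\
\bar\omega(x)\doteq\lim_{r\downarrow0}\ \essinf\{U(\bar w(y))\colon |y-x|<r,\ \bar\rho(y)>0\}.
\end{gather*}
The function $\bar\omega$ is lower semicontinuous and equals $+\infty$ outside $\supp\bar\rho$. We have $\omega=\omega_+$ off a countable set. Indeed, if a rational $q$ lies strictly between $\omega(m)$ and $\omega_+(m)$, then $m$ is an endpoint of a component of the open set $\{\min(\omega,\omega_+)>q\}$. Since $\bar\omega(\bar X)=\min(\omega,\omega_+)$ at the continuity points of $\bar X$, we get
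\begin{equation}\label{eq:om}
\bar\omega(\bar X)\le\omega\ \text{ in }\M,\qquad \bar\omega(\bar X)=\omega=\omega_+\le U(W)\ \text{ a.e.}
\end{equation}
Equality $\omega=U(W)$ holds a.e.\ if and only if
\begin{equation}\label{eq:lsc}\tag{L}
U(\bar w)\text{ agrees a.e.\ on }\{\bar\rho>0\}\text{ with a lower semicontinuous function.}
\end{equation}
This is the case if $\bar w$ is a.e.\ continuous, in particular if $\bar w\in\BV$.

\begin{definition}[Weak solutions]
A \emph{flow} is a measurable map $(\rho,w,v)\colon\R_+\times\R\to[0,R]\times K\times[0,v_*]$ such that, for all $\psi\in\mathbf{C^\infty_c}(\R_+\times\R)$,
\[
\iint\rho\,(\psi_t+v\,\psi_x)\binom1w\dd x\dd t+\int\bar\rho\,\psi(0,\cdot)\binom1{\bar w}\dd x=0 .
\]
It is a \emph{weak solution} of \eqref{eq:ARZ} if $v=V(\rho,w)$ a.e.\ on $\{\rho>0\}$.
\end{definition}

Every flow has a Lipschitz potential $N$, with $N_x=\rho$, $N_t=-\rho v$ and $N(0,\cdot)=\bar N$. We use the representative $\rho(t)=N_x(t,\cdot)$. For $h\ge0$,
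\begin{equation}\label{eq:N}
N(t+h,x)\le N(t,x)\le N(t+h,x+v_*h).
\end{equation}
Thus $N(t,\cdot)$ has the same range as $\bar N$, and its inverses $X(t,m)$ and $X^+(t,m)$ are nondecreasing and $v_*$-Lipschitz in $t$. The first part of the next lemma is a form of the renormalization property of \cite{Pa}.

\begin{lemma}[Particle paths]\label{lem:paths}
Every flow satisfies $w(t,X)=W$ and $X_t=v(t,X)$ for a.e.\ $(t,m)$. If $v\le U(w)$ a.e.\ on $\{\rho>0\}$, then for $0\le s<t$ and all $m$ in $\M$, respectively in $\Mo$,
\begin{equation}\label{eq:limit}
X(t,m)-X(s,m)\le\omega(m)(t-s),\qquad X^+(t,m)-X^+(s,m)\le\omega_+(m)(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Lipschitz test functions are allowed, and $N_t+vN_x=0$. Let $\chi\in\mathbf{C^1_c}(\Mo)$ and $\xi\in\mathbf{C^1_c}(\R_+)$. Testing the second equation with $\xi(t)\chi(N)$ gives $\int\chi\,w(t,X)\dd m=\int\chi W\dd m$ for a.e.\ $t$. Testing the first one with $\xi(t)\chi(N)\,x$ gives $\frac{\mathrm d}{\mathrm dt}\int\chi X\dd m=\int\chi\,v(t,X)\dd m$. This proves the first claim. If $v\le U(w)$, then $X(t,\mu)-X(s,\mu)\le U(W(\mu))(t-s)$ for a.e.\ $\mu$. Letting $\mu\uparrow m$ or $\mu\downarrow m$ gives \eqref{eq:limit}.
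\end{proof}

For $k>0$ we consider the entropy pairs of \cite{ADR},
\[
E_k\doteq\begin{cases}1-\rho\,\tau_k(w)&\text{if }v>k,\\0&\text{if }v\le k,\end{cases}
\qquad Q_k\doteq v\,E_k-(v-k)^+,
\]
where $\rho\,\tau_k(w)\doteq0$ if $\rho=0$.

\begin{definition}[Entropy solutions]\label{def:ent}
A flow is an \emph{entropy solution} if, a.e.\ in the open set $\Omega\doteq\{t>0,\ N>M_-\}$,
\begin{equation}\label{eq:law}
v=\begin{cases}\min\{V(\rho,w),\omega(N)\}&\text{if }\rho>0,\\ \omega(N)&\text{if }\rho=0,\end{cases}
\end{equation}
and $\partial_tE_k+\partial_xQ_k\le0$ in $\mathcal D'(\Omega)$ for all $k>0$.
\end{definition}

The second line of \eqref{eq:law} assigns to the vacuum the free speed of the vehicles just behind it. It extends to rough data the convention on vacuum states in \cite{ADR,DFR}. By Lemma~\ref{lem:paths}, every weak solution of \eqref{eq:ARZ} satisfies the first line of \eqref{eq:law}. Conversely, under \eqref{eq:lsc} this line reads $v=V(\rho,w)$.

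\subsection{Follow-the-leader model}

Let $i$ range over an interval of $\mathbb Z$, finite or not. If there is a last index $i$, the \emph{leader}, we set $x_{i+1}\doteq+\infty$ in \eqref{eq:FTL}. We assume that the spacings $\Delta_i\doteq x_{i+1}-x_i$ are at least $\kappa/R$ at $t=0$. This bound persists, because $v_i=0\le v_{i+1}$ whenever $\Delta_i\le\kappa/R$. Global solutions exist by Peano's theorem and, for infinite systems, a diagonal argument. What follows applies to any of them. We write $\bar x_i\doteq x_i(0)$.

Given a level $k>0$, set
\[
u_i\doteq\Delta_i-\kappa\,\tau_k(w_i),\qquad g_i\doteq v_i-k .
\]
If $U(w_i)\le k$, then $u_i=-\infty$ and $g_i\le0$. Otherwise we call the cell $[x_i,x_{i+1})$ \emph{fast}. For a fast cell,
\begin{equation}\label{eq:sign}
\dot u_i=g_{i+1}-g_i,\qquad u_i>0\iff g_i>0,\qquad g_i<0\implies u_i<0 .
\end{equation}

\begin{lemma}[Blocking]\label{lem:block}
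For $I\le J$ and $t\ge0$,
\[
\sum_{i=I}^{J-1}u_i^+(t)+\int_0^tg_I^+\dd s\le\bar x_J-\bar x_I+t\,(U(w_J)-k)^+ .
\]
\end{lemma}

\begin{proof}
For every cell, fast or not, $\frac{\mathrm d}{\mathrm dt}u_i^+=\one_{u_i>0}(g_{i+1}-g_i)\le g_{i+1}^+-g_i^+$ a.e. Sum over $i$ and integrate.
\end{proof}

The next lemma is the source of compactness.

\begin{lemma}[Sign patterns]\label{lem:sign}
Let the cells $I,\dots,J-1$ be fast. Fix $\sigma_J\in\{\pm1\}$ and $P\in\mathbb N$, and let
\[
e(t)\doteq\min\sum_{i=I}^{J-1}\big(\sigma_iu_i(t)\big)^- ,
\]
where the minimum is over all $\sigma_I,\dots,\sigma_{J-1}\in\{\pm1\}$ such that $(\sigma_I,\dots,\sigma_J)$ has at most $P$ sign changes. Then $e(t)\le e(0)+\int_0^t(\sigma_Jg_J)^-\dd s$. The same holds if $x_J$ is any nondecreasing $\mathbf{C^1}$ curve and $v_J\doteq\dot x_J$.
\end{lemma}

\begin{proof}
The functions $e$ and $u_i^\pm$ are Lipschitz. Consider a time at which all of them are differentiable, a minimizing pattern $\sigma$, and the set $B\doteq\{i<J\colon\sigma_iu_i<0\}$. If $i\in B$, then $\sigma_{i+1}=\sigma_i$. Otherwise, flipping $\sigma_i$ would lower the sum without increasing the number of sign changes. By \eqref{eq:sign} we also have $\sigma_ig_i=-|g_i|$ for $i\in B$. Hence
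\[
\dot e=-\sum_{i\in B}\sigma_i(g_{i+1}-g_i)\le\sum_{i\in B}(\sigma_{i+1}g_{i+1})^--\sum_{i\in B}|g_i| .
\]
If $j<J$ and $\sigma_jg_j<0$, then $j\in B$ by \eqref{eq:sign}. So every term of the first sum on the right is absorbed by the second sum, except possibly $(\sigma_Jg_J)^-$.
\end{proof}

Distant vehicles have little influence, even though $V$ is merely continuous.

\begin{lemma}[Locality]\label{lem:loc}
Let $T,\eta>0$, $\theta\doteq c(\eta)/R$ and $\bar x_J-\bar x_I\ge v_*T/\theta$. Let $\hat x_I,\dots,\hat x_J$ start from $\bar x_I,\dots,\bar x_J$ and solve \eqref{eq:FTL}, except that $\hat x_J$ has constant speed $v_*$. Then, for $I\le j\le J$ and $t\le T$,
\[
\sum_{i=I}^{j-1}|\hat\Delta_i-\Delta_i|\le\hat x_j-x_j\le\eta\,t+\theta\,(x_j-\bar x_I).
\]
\end{lemma}

\begin{proof}
If $\hat v_{i+1}\ge v_{i+1}$ at all times, then $(\Delta_i-\hat\Delta_i)^+$ is nonincreasing. Thus $\hat\Delta_i\ge\Delta_i$ and $\hat v_i\ge v_i$. Descending induction gives the first inequality. Next, let $z_j\doteq\hat x_j-x_j-\theta(x_j-\bar x_I)-\eta t$. We have $z_j(0)\le0$, and $z_J\le0$ on $[0,T]$. Whenever $z_{j+1}\le0<z_j$, we have $\hat\Delta_j<(1+\theta)\Delta_j$. Then $0\le\kappa/\Delta_j-\kappa/\hat\Delta_j<c(\eta)$, so $\hat v_j<v_j+\eta$ and $\dot z_j<0$. Descending induction gives $z_j\le0$.
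\end{proof}

\section{Uniqueness of entropy solutions}\label{sec:uni}

We first turn the entropy inequalities into a maximum principle.

\begin{lemma}[Maximum principle]\label{lem:max}
Consider an entropy solution, labels $c<m\le d$ in $\M$, and a level $0<k<\essinf_{(c,d)}U(W)$. Set
\[
Z(t,x)\doteq x-kt-\Phi_k(N(t,x)),\qquad \Phi_k(\mu)\doteq\int_c^\mu\tau_k(W)\quad(c\le\mu\le d).
\]
Let $0\le t_1<t_0$, and let $\gamma$ be continuous on $[t_1,t_0]$ with $X(t,m)<\gamma(t)$ and $N(t,\gamma(t))\le d$. Let $\Gamma$ be the union of the graph of $\gamma$ and the segment $\{t_1\}\times[X(t_1,m),\gamma(t_1)]$. Then
\[
\min_\Gamma Z\le Z\big(t_0,X(t_0,m)\big)\le\max_\Gamma Z .
\]
\end{lemma}

\begin{proof}
The function $\Phi_k$ is Lipschitz by \eqref{eq:tau}. In the open set $O\doteq\{t_1<t<t_0,\ x<\gamma(t),\ N>c\}$ we have $\omega(N)>k$. By Lemma~\ref{lem:paths} and \eqref{eq:law}, a.e.\ in $O$,
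\[
Z_x=1-\rho\,\tau_k(w),\qquad Z_t+vZ_x=v-k,\qquad Z_x\,(v-k)\ge0,\qquad E_k=Z_x^+ .
\]
Subtracting the identity $\partial_tZ_x-\partial_xZ_t=0$ from twice the entropy inequality gives
\begin{equation}\label{eq:abs}
\partial_t|Z_x|+\partial_x\big(v|Z_x|-|v-k|\big)\le0\qquad\text{in }\mathcal D'(O).
\end{equation}

Suppose that $Z(t_0,X(t_0,m))>\lambda>\max_\Gamma Z$, and put $H(z)\doteq(z-\lambda)^+$. Since $X(t_1,\cdot)$ is left continuous, there is $c'\in(c,m)$ such that $Z(t_1,\cdot)<\lambda$ on $[X(t_1,c'),\gamma(t_1)]$. Let $\chi$ be smooth and nondecreasing, equal to $0$ below $c'$ and to $1$ above $m$. For $0\le\xi\in\mathbf{C^1_c}((t_1,t_0))$, the function $\xi(t)\chi(N)H(Z)\one_{x<\gamma(t)}$ is Lipschitz with compact support in $O$. We use it as a test function in \eqref{eq:abs}. The terms containing $H'$ cancel, because $|Z_x|(v-k)=|v-k|Z_x$. The terms containing $\chi'$ reduce to $-\xi\chi'H\rho\,|v-k|\le0$. Therefore
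\[
F(t)\doteq\int_{x<\gamma(t)}\chi(N)\,H(Z)\,|Z_x|\dd x
\]
is essentially nonincreasing. It vanishes for $t$ near $t_1$. For $t$ near $t_0$, however, $F(t)\ge\frac12H(Z(t,X(t,m)))^2>0$, a contradiction. The lower bound is proved in the same way, with $H(z)=(\lambda-z)^+$.
\end{proof}

\begin{lemma}[Free fronts]\label{lem:front}
If an entropy solution satisfies $X(t_0,m)<X^+(t_0,m)$ for some $t_0>0$ and $m\in\M$, then $X(t_0,m)-X(t_1,m)=\omega(m)(t_0-t_1)$ for all $t_1<t_0$ close to $t_0$.
\end{lemma}

\begin{proof}
Choose $y$ such that $X(t,m)<y<X^+(t,m)$ on $[t_1,t_0]$. For $0<k<\omega(m)$, apply Lemma~\ref{lem:max} with $\gamma\equiv y$, $d=m$ and $c$ close to $m$. Since $N=m$ on $\Gamma$,
\[
X(t_0,m)-kt_0\ge\min\{X(t_1,m)-kt_1,\ y-kt_0\}.
\]
As $X(t_0,m)<y$, the minimum is the first term. Let $k\uparrow\omega(m)$ and use \eqref{eq:limit}.
\end{proof}

\begin{theorem}[Comparison and uniqueness]\label{thm:uni}
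Let $X$ and $Y$ be the particle paths of two entropy solutions with the same $\M$ and $W$. If $\bar X\le\bar Y$, then $X\le Y$. In particular, $(\rho,\rho w,\rho v)$ is uniquely determined by the initial datum.
\end{theorem}

\begin{proof}
Fix $m_*\in\M$ and $T,\eta,\varepsilon>0$, and let $\theta\doteq c(\eta/3)/R$. For $t,s\in[0,T]$ and $m\ge m_*$ in $\M$, set
\[
\Psi(t,s,m)\doteq X(t,m)-Y(s,m)-\theta\big(Y(s,m)-\bar Y(m_*)\big)-\eta\,t-\frac{(t-s)^2}{2\varepsilon},
\]
and $D(m)\doteq\max_{t,s}\Psi(t,s,m)$. If $t=0$ or $s=0$, then $\Psi\le\varepsilon v_*^2/2$. We claim that $D(m_*)\le\varepsilon v_*^2/2$. The theorem then follows by taking $s=t$ and letting $\varepsilon,\eta\to0$.

Suppose that $\lambda\doteq D(m_*)>\varepsilon v_*^2/2$. The function $D$ is left continuous, because the paths are equi-Lipschitz in time. If $M_+\notin\M$, then $\bar Y(m)\to+\infty$, and so $D(m)\to-\infty$, as $m\to M_+$. Hence there is a largest $m_0\in\M$ with $D(m_0)\ge\lambda$.

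\emph{Step 1: passing to the right of $m_0$.} Let $(t_0,s_0)$ maximize $\Psi(\cdot,\cdot,m_0)$, and put $k_0\doteq(t_0-s_0)/\varepsilon$. Then $t_0,s_0>0$. By maximality, for $0<r\le\min\{t_0,s_0\}$,
\begin{equation}\label{eq:slopes}
\begin{aligned}
X(t_0,m_0)-X(t_0-r,m_0)&\ge(k_0+\eta)\,r-r^2/(2\varepsilon),\\
0\le Y(s_0,m_0)-Y(s_0-r,m_0)&\le k_0\,r+r^2/(2\varepsilon).
\end{aligned}
\end{equation}
The first line and \eqref{eq:limit} give $k_0+\eta\le\omega(m_0)$. The second line and Lemma~\ref{lem:front} then force $Y^+(s_0,m_0)=Y(s_0,m_0)$. Hence $m_0<M_+$ and $D(m_0+)\ge\Psi(t_0,s_0,m_0+)\ge\lambda$.

\emph{Step 2: advancing beyond $m_0$.} Now let $(t_0,s_0)$ maximize $\Psi(\cdot,\cdot,m_0+)$, and redefine $k_0$ accordingly. Again $t_0,s_0>0$, and \eqref{eq:slopes} holds for $X^+$ and $Y^+$. Thus $0\le k_0\le\omega_+(m_0)-\eta$. Put
\[
k_1\doteq k_0+\eta/3,\qquad k_2\doteq k_0+2\eta/3,\qquad r\doteq\min\{t_0,s_0,\eta\varepsilon/3\}.
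\]
Choose $d\in(m_0,M_+)$ with $\essinf_{(m_0,d)}U(W)>k_2$. Define $\Phi_{k_1}$ and $\Phi_{k_2}$ as in Lemma~\ref{lem:max}, with $c=m_0$. By \eqref{eq:tau}, $\Phi_{k_2}\ge(1+\theta)\Phi_{k_1}$. By \eqref{eq:slopes},
\[
X^+(t_0-r,m_0)<X^+(t_0,m_0)-k_2r,\qquad Y^+(s_0-r,m_0)>Y^+(s_0,m_0)-k_1r .
\]
Take $m_1\in(m_0,d)$ close to $m_0$. We apply Lemma~\ref{lem:max} to the first solution on $[t_0-r,t_0]$, with level $k_2$, curve $\gamma=X(\cdot,m_1)$ and $m\downarrow m_0$. By the first strict inequality, the values of $Z$ on the bottom segment stay below the value at the corner. So the upper bound is realized on the graph of $\gamma$: for some $r_1\in[0,r]$,
\[
X(t_0-r_1,m_1)\ge X^+(t_0,m_0)-k_2r_1+\Phi_{k_2}(m_1).
\]
In the same way, the lower bound for the second solution at level $k_1$ gives $r_2\in[0,r]$ with
\[
Y(s_0-r_2,m_1)\le Y^+(s_0,m_0)-k_1r_2+\Phi_{k_1}(m_1).
\]
Consequently
\begin{align*}
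\Psi(t_0-r_1,s_0-r_2,m_1)-D(m_0+)&\ge-k_2r_1+k_1r_2+\eta r_1+k_0(r_1-r_2)-\frac{(r_1-r_2)^2}{2\varepsilon}\\
&=\frac\eta3(r_1+r_2)-\frac{(r_1-r_2)^2}{2\varepsilon}\ge0 .
\end{align*}
Thus $D(m_1)\ge\lambda$, which contradicts the choice of $m_0$.
\end{proof}

\section{The atomization scheme and its convergence}\label{sec:ato}

An \emph{atomization} is a sequence of FTL systems with masses $\kappa_n\to0$, markers $w_i^n\in K$ and initial spacings at least $\kappa_n/R$. We drop the index $n$ from the discrete quantities and set $m_i\doteq i\kappa$. Let $N^n(t,\cdot)$ be the piecewise affine function with $N^n(t,x_i(t))=m_i$, constant beyond the extreme particles. Let $\rho^n$ be its derivative and $X^n(t,\cdot)$ its inverse. On $[m_i,m_{i+1})$ we set
\[
W^n\doteq w_i,\qquad \nu^n\doteq v_i,\qquad \tau^n\doteq\partial_mX^n=\Delta_i/\kappa .
\]
Finally, $w^n\doteq W^n(N^n)$ and $v^n\doteq\nu^n(t,N^n)$.

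\begin{definition}\label{def:ato}
An atomization is \emph{admissible} if
\begin{itemize}
\item[(A1)] $N^n(0)\to\bar N$ locally uniformly, $\rho^n(0)\to\bar\rho$ in $\Lloc(\R)$, and $W^n\to W$ in $\Lloc(\Mo)$;
\item[(A2)] whenever $\bar\omega>k$ on a compact set $F$, for $n$ large all particles with $\bar x_i\in F$ satisfy $U(w_i)>k$.
\end{itemize}
\end{definition}

Condition (A2) forbids fictitious slow drivers. Since $\bar\omega$ attains its minimum on $F$, it yields $U(w_i)>k+\eta$ with $\eta>0$ independent of $n$. It holds if each particle satisfies $U(w_i)\ge\bar\omega(y_i)$ for some $y_i$, with $\sup_i|y_i-\bar x_i|\to0$.

\begin{proposition}\label{prop:ato}
Every datum has an admissible atomization. The atomization of \cite{DFR} is admissible under the standing assumptions of that paper.
\end{proposition}

\begin{proof}
Take $\bar x_i\doteq\bar X(m_i)$ for $m_i\in\M$. Then $|N^n(0)-\bar N|\le\kappa$. At a Lebesgue point $x$ with $\bar\rho(x)>0$, the cell containing $x$ shrinks to $x$, so $\rho^n(0,x)\to\bar\rho(x)$. Hence $(\bar\rho-\rho^n(0))^+\to0$ in $\Lloc$. Together with $N^n(0)\to\bar N$, this gives $\rho^n(0)\to\bar\rho$ in $\Lloc$.

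We set $w_i\doteq W(\mu_i)$, with $\mu_i$ in the full measure set where $U(W)\ge\bar\omega(\bar X)$. If $\bar x_{i+1}-\bar x_i\le\sqrt\kappa$, we choose $\mu_i\in(m_i,m_{i+1})$ such that $\int_{m_i}^{m_{i+1}}|W-W(\mu_i)|\dd m$ does not exceed its average over $\mu_i$. Otherwise we choose $\mu_i<m_i$ with $\bar X(\mu_i)>\bar x_i-\sqrt\kappa$. Then (A2) holds with $y_i=\bar X(\mu_i)$. The cells of the second kind have total mass $O(\sqrt\kappa)$ in any bounded region. So $W^n\to W$ by the $\mathbf{L^1}$ continuity of translations.

In \cite{DFR} the positions are the same, with one more particle at $\min\supp\bar\rho$. The marker $w_i$ is the essential supremum of $\bar w\in\BV$ on $[\bar x_i,\bar x_{i+1}]$, and the leader copies the marker of its follower. Then $W^n\to W$ off a countable set. Except for the leader, $w_i\ge\bar w(\bar x_i+)\ge\bar\omega(\bar x_i)$. The second inequality is clear unless $\bar x_i$ is the left endpoint of a vacuum interval. In that case the condition imposed in \cite{DFR} on the initial jumps gives $\bar w(\bar x_i+)=\bar w(\bar x_i-)\ge\bar\omega(\bar x_i)$. The last cell shrinks to a point, so (A2) follows.
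\end{proof}

From now on we fix an admissible atomization. The functions $N^n$ are equi-Lipschitz and satisfy \eqref{eq:N}. We pass to a subsequence along which $N^n\to N$ locally uniformly and $W^n\to W$ a.e. Let $X(t,\cdot)$ be the inverse of $N(t,\cdot)$, and set
\[
\rho\doteq N_x,\qquad \tau\doteq1/\rho(t,X),\qquad \nu\doteq\min\{V(1/\tau,W),\omega\}.
\]
Thus $\tau(t)$ is the density of the absolutely continuous part of the measure $\partial_mX(t)$. We abbreviate $\tau_k^n\doteq\tau_k(W^n)$ and $\tau_k\doteq\tau_k(W)$. We call $k>0$ \emph{regular} if $\tau_k^n\to\tau_k$ a.e. Each function $V(\cdot,w)$ has at most countably many flat pieces, so a.e.\ $k$ is regular by Fubini's theorem.

Fix $k>0$. To each component $(\alpha,\beta)$ of the open set $\{\bar\omega>k\}$ with $a\doteq\bar N(\alpha)<b\doteq\bar N(\beta)$, we associate the \emph{platoon}
\[
\Lambda\doteq\begin{cases}(a,b]&\text{if }b\in\M\text{ and }\omega(b)>k,\\ (a,b)&\text{otherwise.}\end{cases}
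\]
The set $\{\omega>k\}$ is the disjoint union of the platoons. Indeed, $\omega>k$ on $(a,b)$ by \eqref{eq:om}. Conversely, if $\omega(m)>k$, then $\bar\omega>k$ on $(\bar X^+(m'),\bar X(m))$ for $m'<m$ close to $m$.

By (A2) and \eqref{eq:tau}, for $n$ large the cells with $\bar x_i$ in a given compact subset of $(\alpha,\beta)$ are fast, and $\tau^n_k$ is uniformly bounded on them. Given a \emph{cut} $L\in(\alpha,\beta)$ with $\bar N(L)>a$, let $J$ be the first index with $\bar x_J\ge L$, or the leader if there is no such index. Then $m_J\to\bar N(L)$. The second alternative does not occur for large $n$ if $\beta<\infty$, because then $\beta\in\supp\bar\rho$.

\begin{lemma}[The head of a platoon]\label{lem:cut}
Let $\beta<\infty$ and $T,\varepsilon>0$. If $L=\beta-\delta$ with $\delta>0$ small enough, then $\limsup_n\int_0^Tg_J^+\dd t\le\varepsilon$. If $b\in\Lambda$, then also $\liminf_nx_J(t)\ge X^+(t,b)-\varepsilon$ for $t\le T$.
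\end{lemma}

\begin{proof}
Let $\ell\doteq\bar\omega(\beta)\le k$ and let $\zeta>0$ be small. Take $\delta<\zeta$ so small that $2\delta R\le\zeta\,c(\zeta)$ and $\bar\omega>\ell-\zeta$ on $[\beta-\delta,\beta+\delta]$. By the definition of $\bar\omega$, there is a continuity point $\mu\in\Mo$ of $\bar X$ with
\[
|\bar X(\mu)-\beta|<\delta,\qquad U(W(\mu))<\ell+\zeta,\qquad W^n(\mu)\to W(\mu).
\]
If $b\in\Lambda$, we may take $\mu>b$. Indeed, for $\zeta$ and $\delta$ small we then have $U(W)>k+\zeta$ a.e.\ on $(\bar N(\beta-\delta),b)$.

Let $J'$ be the index with $\mu\in[m_{J'},m_{J'+1})$. For $n$ large, $J'\ge J$, $\bar x_{J'}<\beta+\delta$ and $U(w_{J'})<\ell+\zeta$. Lemma~\ref{lem:block} gives $\int_0^Tg_J^+\dd t\le2\delta+\zeta T$, which proves the first claim.

If $\ell>2\zeta$, we apply Lemma~\ref{lem:block} at level $\ell-2\zeta$. For $J\le i<J'$ we have $U(w_i)>\ell-\zeta$ by (A2), and so $\tau_{\ell-2\zeta}(w_i)\le1/c(\zeta)$. Moreover $\kappa(J'-J)\le2\delta R$. Therefore
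\[
x_{J'}(t)-x_J(t)\le2\delta+3\zeta T+\zeta\qquad(t\le T).
\]
If $\ell\le2\zeta$, the same bound follows from $v_{J'}\le3\zeta$. Finally, $\mu>b$ implies $\liminf_nx_{J'}(t)\ge X^+(t,b)$.
\end{proof}

\begin{proposition}[Weak continuity of truncations]\label{prop:trunc}
Let $k$ be regular, $[a',b']\subset(a,b)$ and $t_n\to t$. Then
\[
\min\{\tau^n(t_n),\tau_k^n\}\to\min\{\tau(t),\tau_k\}\qquad\text{weakly-$*$ in }\Linf(a',b').
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and $T>\sup_nt_n$. Choose $x',x''\in(\alpha,\beta)$ with $\bar N(x')<a'$ and $\bar N(x'')>b'$. Let $I$ be the index with $a'\in[m_I,m_{I+1})$. For $n$ large, the cells whose labels meet $[a',b']$ lie initially in $(x',x'')$.

\emph{Step 1: choice of the cut $L>x''$.} If $\beta<\infty$, we take $L$ as in Lemma~\ref{lem:cut} and $\sigma_J\doteq-1$.

If $\beta=\infty$, we take $\sigma_J\doteq1$ and $L\ge x''+v_*T/\theta$. Here $\theta=c(\eta)/R$, and $\eta$ is so small that $\eta T+\theta(x''-x'+v_*T)\le\varepsilon$. If $\bar x_J<L$, then $J$ is the leader and $g_J>0$ by (A2). If $\bar x_J\ge L$, we work with the modified system of Lemma~\ref{lem:loc}. It has $g_J=v_*-k>0$, and its function $\tau^n(t_n)$ differs from the original one by at most $\varepsilon$ in $\mathbf{L^1}(a',b')$.

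In all cases the cells $I,\dots,J-1$ are fast, and $\limsup_n\int_0^T(\sigma_Jg_J)^-\dd t\le\varepsilon$.

\emph{Step 2: a pattern with boundedly many changes.} We have $u_i(0)=\int_{\bar x_i}^{\bar x_{i+1}}f^n\dd x$, where $f^n\doteq1-\rho^n(0)\,\tau_k(w^n(0))$. The function $f\doteq1-\bar\rho\,\tau_k(\bar w)$ is bounded on $[x',L]$. By (A1) and Lemma~\ref{lem:cv}, $\|f^n-f\|_{\mathbf{L^1}(\bar x_I,\bar x_{J-1})}\to0$.

Choose a step function $\bar\sigma\colon[x',L]\to\{\pm1\}$ with $\int_{x'}^L(\bar\sigma f)^-\dd x\le\varepsilon$. For the cell $J-1$, and for the cells containing a jump of $\bar\sigma$, choose $\sigma_i$ so that $\sigma_iu_i(0)\ge0$. For the other cells let $\sigma_i$ be the value of $\bar\sigma$. The number of sign changes is bounded by some $P$ independent of $n$, and so $e(0)\le\varepsilon+o(1)$ in Lemma~\ref{lem:sign}. That lemma and Step~1 provide step functions $\sigma^n\colon[a',b']\to\{\pm1\}$, with at most $P$ jumps, such that
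\begin{equation}\label{eq:pattern}
\int_{a'}^{b'}(\sigma^nq^n)^-\dd m\le3\varepsilon+o(1),\qquad q^n\doteq\tau^n(t_n)-\tau_k^n .
\end{equation}

\emph{Step 3: passage to the limit.} The measures $q^n\dd m$ converge weakly in $(a,b)$ to $q\doteq\partial_mX(t)-\tau_k\dd m$. The singular part of $q$ is nonnegative, so $q^-=(\tau(t)-\tau_k)^-\dd m$. The functions $(q^n)^-$ are uniformly bounded on $[a',b']$. Let $h$ be any of their weak-$*$ limit points. Since $h\ge0$ and $h\dd m+q\ge0$, we have $h\dd m\ge q^-$.

Along a further subsequence the jump points of $\sigma^n$ converge. Let $A\subset(a',b')$ be a compact interval that avoids their limits and whose endpoints are not atoms of $q$. Then $\sigma^n$ is constant on $A$ for $n$ large. Whichever its sign,
\[
\int_A(q^n)^-\dd m\le\Big(\int_Aq^n\dd m\Big)^-+\int_A(\sigma^nq^n)^-\dd m ,
\]
and the first term on the right tends to $(q(A))^-\le q^-(A)$. We sum over finitely many disjoint such intervals and let them exhaust $(a',b')$. By \eqref{eq:pattern}, $\int_{a'}^{b'}h\dd m\le q^-((a',b'))+3\varepsilon$. As $\varepsilon$ is arbitrary, $h=(\tau(t)-\tau_k)^-$. The claim follows, since $\min\{\tau^n(t_n),\tau^n_k\}=\tau_k^n-(q^n)^-$.
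\end{proof}

\begin{proposition}[Convergence of the velocities]\label{prop:v}
We have $\nu^n\to\nu$ in $\Lloc(\R_+\times\Mo)$. Under \eqref{eq:lsc}, $\nu^n(t_n)\to\nu(t)$ in $\Lloc(\Mo)$ whenever $t_n\to t$.
\end{proposition}

\begin{proof}
Let $t_n\to t$. We evaluate the discrete functions at $t_n$ and the limit functions at $t$, and we work in a compact set of labels. Let $k<k'$ be regular. Recall that a nonnegative sequence with weak limit zero tends to zero in measure. By \eqref{eq:tau}, at a.e.\ point of $\{\omega>k'\}$ we have $\tau^n_{k'}-\tau_k^n\ge c(k'-k)/R^2$ for $n$ large.

On $\{\nu>k'\}$ we have $\tau>\tau_{k'}$. By Proposition~\ref{prop:trunc}, $(\tau^n_{k'}-\tau^n)^+\to0$ in measure there. Since $\nu^n\le k$ means $\tau^n\le\tau^n_k$, the measure of $\{\nu^n\le k<k'<\nu\}$ tends to zero.

On $\{\nu\le k,\ \omega>k'\}$ we have $\tau\le\tau_k$. Hence $\min\{\tau^n,\tau^n_{k'}\}-\min\{\tau^n,\tau^n_k\}\to0$ in measure there. So the measure of $\{\nu\le k<k'<\min(\nu^n,\omega)\}$ tends to zero as well.

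Regular levels are dense, and therefore $\min\{\nu^n(t_n),\omega\}\to\nu(t)$ in $\Lloc(\Mo)$. Under \eqref{eq:lsc} we have $(\nu^n-\omega)^+\le|U(W^n)-U(W)|$, and the second claim follows.

In general, let $m$ be a continuity point of $\bar X$ with $\omega_+(m)=\omega(m)$, and let $\zeta>0$. There is a continuity point $\mu>m$ of $\bar X$ with $\bar X(\mu)<\bar X(m)+\zeta$, $U(W(\mu))<\omega(m)+\zeta$ and $W^n(\mu)\to W(\mu)$. Lemma~\ref{lem:block}, applied between the cells of $m$ and $\mu$, gives
\[
\limsup_n\int_0^T\big(\nu^n(t,m)-\omega(m)-\zeta\big)^+\dd t\le\zeta .
\]
By dominated convergence, $(\nu^n-\omega)^+\to0$ in $\Lloc(\R_+\times\Mo)$. This proves the first claim.
\end{proof}

\begin{theorem}[Convergence to the entropy solution]\label{thm:main}
Let $V$ satisfy \eqref{eq:V}, and let $(\bar\rho,\bar w)\in\Linf(\R;[0,R]\times K)$ with $\bar\rho\not\equiv0$.
\begin{itemize}
\item[(i)] There is an entropy solution $(\rho,w,v)$, and $(\rho,\rho w,\rho v)$ is unique.
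\item[(ii)] For every admissible atomization the whole sequence converges: $N^n\to N$ locally uniformly, $\nu^n\to v(t,X)$ in $\Lloc(\R_+\times\Mo)$, and
\[
(\rho^n,\rho^nw^n,\rho^nv^n)\to(\rho,\rho w,\rho v)\qquad\text{weakly-$*$ in }\Linf(\R_+\times\R).
\]
\item[(iii)] If \eqref{eq:lsc} holds, then $(\rho,w,v)$ is a weak solution of \eqref{eq:ARZ}. If \eqref{eq:str} holds too, as it does for the ARZ law with nonnegative initial velocity, then $\rho\le\rho_0(w)$ and, for every $T>0$,
\[
(\rho^n,\rho^nw^n,\rho^nv^n)\to(\rho,\rho w,\rho v)\qquad\text{in }\mathbf{C^0}([0,T];\Lloc(\R)).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:uni} and Proposition~\ref{prop:ato}, it suffices to show that the subsequence fixed above converges, in the stated senses, to an entropy solution. Set $w\doteq W(N)$ where $\rho>0$, and define $v$ in $\Omega$ by \eqref{eq:law}, so that $v(t,X)=\nu$. The remaining values of $w$ and $v$ are irrelevant.

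\emph{Step 1: the conservation laws.} The function $\tilde\nu^n\doteq\partial_tX^n$ is the piecewise affine interpolation of the $v_i$. Hence $|\tilde\nu^n-\nu^n|\le|\nu^n(t,\cdot+\kappa)-\nu^n|$, and $\tilde\nu^n\to\nu$ in $\Lloc$ by Proposition~\ref{prop:v}. Since $N^n_t=-\rho^n\tilde\nu^n(t,N^n)$, Lemma~\ref{lem:cv} gives $N_t=-\rho v$. It also gives the weak-$*$ convergence in (ii). If $\mathcal W$ is a primitive of $W$, then $\mathcal W(N)_x=\rho w$ and $\mathcal W(N)_t=-\rho wv$. So $(\rho,w,v)$ is a flow with potential $N$.

\emph{Step 2: a discrete entropy inequality.} Let $k$ be regular. Let $0\le\psi\in\mathbf{C^\infty_c}(\Omega)$ be supported in $\{t<T\}$. In a fast cell, $Z\doteq x-kt-\tau_k(w_i)N^n$ satisfies $Z_x=u_i/\Delta_i$, and $Z_t+v_jZ_x=g_j$ at the endpoints $x_j$, $j=i,i+1$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int_{x_i}^{x_{i+1}}Z_x\psi\dd x=\int_{x_i}^{x_{i+1}}(Z_x\psi_t-Z_t\psi_x)\dd x+g_{i+1}\psi(t,x_{i+1})-g_i\psi(t,x_i).
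\]
Put $E^n\doteq Z_x^+$ and $Q^n\doteq-Z_t\one_{u_i>0}$. Multiplying by $\one_{u_i>0}$ and using \eqref{eq:sign}, we get for a.e.\ $t$
\begin{equation}\label{eq:cell}
\frac{\mathrm d}{\mathrm dt}\int_{x_i}^{x_{i+1}}E^n\psi\dd x\le\int_{x_i}^{x_{i+1}}(E^n\psi_t+Q^n\psi_x)\dd x+g_{i+1}^+\psi(t,x_{i+1})-g_i^+\psi(t,x_i).
\end{equation}
The same holds, without the term at $x_{i+1}$, on the half line ahead of a leader with $g_i>0$. There $E^n=1$ and $Q^n=k$. Explicitly, with the functions of $m$ evaluated at $N^n$,
\begin{equation}\label{eq:EQ}
E^n=1-\rho^n\min\{\tau^n,\tau^n_k\},\qquad Q^n=kE^n-\rho^n\tau_k^n\,(\tilde\nu^n-k)\one_{\nu^n>k}.
\end{equation}

Fix a platoon $\Lambda$, a label $a'\in(a,b)$ and $\varepsilon>0$. Let $I$ be the index with $a'\in[m_I,m_{I+1})$. Choose a cut $L$ with $b'\doteq\bar N(L)>a'$, as in Lemma~\ref{lem:cut} if $\beta<\infty$, and such that $\supp\psi\subset\{x<L\}$ if $\beta=\infty$. Let $G^n\doteq\{x_I(t)<x<x_J(t)\}$ if $\bar x_J\ge L$, and $G^n\doteq\{x>x_I(t)\}$ otherwise. Summing \eqref{eq:cell} and integrating in time gives
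\begin{equation}\label{eq:disc}
\liminf_n\iint_{G^n}(E^n\psi_t+Q^n\psi_x)\dd x\dd t\ge-\varepsilon\|\psi\|_{\Linf}.
\end{equation}

\emph{Step 3: the entropy inequality.} Along a subsequence, the boundary curves of $G^n$ converge locally uniformly, the right one possibly to $+\infty$. They bound a region $G$ with
\[
\{a'<N<b'\}\subset G\subset\{a'\le N\le b'\}.
\]
We claim that $G\subset\{N\in\Lambda\}$. If $b\in\Lambda$ or $b\notin\M$, this is clear. Otherwise $\bar\omega(\bar X(b))\le\omega(b)\le k$, so $\bar X(b)=\beta>L$ and $b'<b$.

Thus $\omega(N)>k$ in $G$, and there
\[
E_k=1-\rho\min\{\tau,\tau_k\},\qquad Q_k=kE_k-\rho\,\tau_k\,(\nu-k)^+ .
\]
By \eqref{eq:EQ}, the integral in \eqref{eq:disc} equals
\[
\iint_{G^n}(\psi_t+k\psi_x)\dd x\dd t-\int_0^T\!\!\int_{m_I}^{m_J}\Big[\min\{\tau^n,\tau_k^n\}(\psi_t+k\psi_x)+\tau_k^n(\tilde\nu^n-k)\one_{\nu^n>k}\,\psi_x\Big]\dd m\dd t ,
\]
where in the second integral $\psi_t$ and $\psi_x$ are evaluated at $(t,X^n)$. The bracket is uniformly bounded, $X^n\to X$ a.e., and $(\tilde\nu^n-k)\one_{\nu^n>k}\to(\nu-k)^+$ in $\Lloc$. By Proposition~\ref{prop:trunc} we can pass to the limit, and we obtain
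\[
\iint_G(E_k\psi_t+Q_k\psi_x)\dd x\dd t\ge-\varepsilon\|\psi\|_{\Linf}.
\]

Now let $a'\downarrow a$ and $\varepsilon\to0$, with $L\uparrow\beta$ if $\beta<\infty$. The measure of $(\{N\in\Lambda\}\setminus G)\cap\supp\psi$ tends to zero. At the left boundary this is clear. At the right boundary it follows from the choice of $L$ if $\beta=\infty$, from $b'\uparrow b$ if $\beta<\infty$ and $b\notin\Lambda$, and from the second claim of Lemma~\ref{lem:cut} in the remaining case. The functions $E_k$ and $Q_k$ are bounded, so
\[
\iint_{\{N\in\Lambda\}}(E_k\psi_t+Q_k\psi_x)\dd x\dd t\ge0 .
\]
Both functions vanish where $\omega(N)\le k$. Summing over the platoons gives the entropy inequality for regular $k$. It extends to every $k>0$, because $(E_{k'},Q_{k'})\to(E_k,Q_k)$ pointwise as $k'\downarrow k$. This proves (i) and (ii).

\emph{Step 4: strong convergence.} Under \eqref{eq:lsc}, the law \eqref{eq:law} gives $v=V(\rho,w)$ on $\{\rho>0\}$. Assume also \eqref{eq:str}, and let $t_n\to t$. Then
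\[
1/\tau^n=\rho_{\nu^n}(W^n)+\big(1/\tau^n-\rho_0(W^n)\big)^+ .
\]
The last term is nonincreasing in time, because $v_i=0$ whenever it is positive. At time zero it tends to zero in $\Lloc(\Mo)$, by (A1), \eqref{eq:str} and Lemma~\ref{lem:cv}. Proposition~\ref{prop:v} then gives
\[
1/\tau^n(t_n)\to\rho_{\nu(t)}(W)=\min\{1/\tau(t),\rho_0(W)\}\qquad\text{in }\Lloc(\Mo).
\]
For $0\le\chi\in\mathbf{C^0_c}(\R)$ we deduce that
\[
\int\chi\,\rho^n(t_n)^2\dd x=\int\frac{\chi(X^n(t_n))}{\tau^n(t_n)}\dd m\longrightarrow\int\chi\,\rho(t)\min\{\rho(t),\rho_0(w(t))\}\dd x\le\int\chi\,\rho(t)^2\dd x .
\]
Since $\rho^n(t_n)\to\rho(t)$ weakly, equality holds and the convergence is strong. In particular $\rho\le\rho_0(w)$. By Lemma~\ref{lem:cv}, $(\rho^nw^n)(t_n)$ and $(\rho^nv^n)(t_n)$ converge in $\Lloc$ as well. As $t_n\to t$ is arbitrary, the limit is continuous in time and the convergence is uniform on $[0,T]$.
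\end{proof}

\section{Sharpness of the assumptions}\label{sec:ex}

Condition \eqref{eq:lsc} involves only $\bar w$ and the set $\{\bar\rho>0\}$. Among such conditions it is the weakest one under which Theorem~\ref{thm:main}(iii) can hold, as the next result shows.

\begin{theorem}[Nonexistence]\label{thm:non}
Suppose that $V(\bar\rho,\bar w)>\bar\omega$ on a subset of $\{\bar\rho>0\}$ of positive measure. Then \eqref{eq:ARZ} has no weak solution with $\rho(t)\to\bar\rho$ in $\Lloc$ as $t\downarrow0$. If \eqref{eq:lsc} fails, this applies to the datum $(\theta\bar\rho,\bar w)$ for all small $\theta>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:paths}, a weak solution satisfies $V(\rho(t,X),W)=X_t\le\omega$ for a.e.\ $(t,m)$. If $\rho(t)\to\bar\rho$ in $\Lloc$, then $\rho(t,X(t,\cdot))\to\bar\rho(\bar X)$ in $\Lloc(\Mo)$ by Lemma~\ref{lem:cv}. By \eqref{eq:om}, $V(\bar\rho,\bar w)\le\bar\omega$ a.e.\ on $\{\bar\rho>0\}$, a contradiction. For the last claim, note that $\bar\omega$ does not depend on $\theta$, and that $V(\theta\bar\rho,\bar w)\uparrow U(\bar w)$ as $\theta\downarrow0$.
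\end{proof}

In the following examples $V$ is the ARZ law with $p(\rho)=\rho$.

\begin{example}[Nonexistence with constant density]
Let $\bar\rho\equiv1/2$. Let $\bar w=1$ on an open dense set whose complement has positive measure, and $\bar w=2$ on the complement. There the initial velocity is $3/2$, while $\bar\omega\equiv1$. So there is no time continuous weak solution, which is the notion used in \cite{DFR}.
\end{example}

\begin{example}[The relaxed law is attained]
Let $(q_j)_{j\ge1}$ enumerate the rationals, and let $f(x)\doteq(1+\sum_j2^{-j}|x-q_j|^{-1/2})^{-1}$. Then $f>0$ a.e., and its essential infimum on every interval is zero. Take $\bar w=1+f$ and $\bar\rho=\frac12f\,\one_{[0,1]}$, so that $\omega\equiv1$. The rigid translation with speed $v\equiv1$ satisfies \eqref{eq:law}. It satisfies the entropy inequalities with equality, since $E_k$ is a function of $x-t$ and $Q_k=E_k-(1-k)^+$. By Theorem~\ref{thm:main} it is the many particle limit. It does not solve the ARZ system, because $w-p(\rho)>1$ a.e.\ on $\{\rho>0\}$.
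\end{example}

\begin{example}[The vacuum rule is needed]
Let $\bar\rho=\one_{[0,1]}$ and $\bar w\equiv2$. Translate the vehicles rigidly with speed $1$, and fill the vacuum $x>1+t$ with $v=w=\min\{2,(x-1)/t\}$. This is a weak solution, and $\partial_tE_k+\partial_xQ_k=0$ in $\Omega$ for all $k$. It even attains the datum $v=w=2$ in the vacuum ahead. Yet its front has speed $1$, while the front of the entropy solution has speed $2$ by Lemma~\ref{lem:front}.
\end{example}

\begin{example}[Condition (A2) is needed]
Let $\bar\rho=1/2$ on $[0,1]\cup[3,4]$ and $\bar\rho=0$ elsewhere. Let $\bar w=2$ on the first interval and $\bar w=1$ on the second, and normalize $\bar N(0)=0$. Take $\kappa=1/n$ with $n$ odd, $\bar x_i=\bar X(m_i)$, and let $w_i$ be the average of $W$ over the $i$-th cell, as in \cite{CGM}. Then (A1) holds, but the last particle in $[0,1]$ has marker $3/2$. So every limit satisfies $X(t,1/2)\le1+3t/2$. By Lemma~\ref{lem:front}, the entropy solution has $X(t,1/2)=1+2t$ for small $t$. A single misassigned vehicle thus changes the macroscopic limit.
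\end{example}

\end{document}
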